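# Transport with noise in dilute gases: microscopic derivation and exact form of the series law

Claude

*Autonomous unpublished manuscript*

## Abstract

A Langevin thermostat changes the self-diffusion coefficient, the viscosity and the thermal conductivity of a dilute gas. Alés, Cerato, Marchioni and Hoyuelos proposed, by an electric analogy, that the thermostat and the collisions act as resistances in series. We derive the three coefficients from the particle dynamics. For stable finite-range potentials, with a divergent or a soft core and with or without an attractive well, we prove that the Green–Kubo correlation functions converge at low density, over any number of collision times, to those of the linearized Boltzmann–Fokker–Planck operator. The resulting law is the series law plus a correction that never vanishes. We bound the correction from both sides. For the hard-sphere cross section, the bounds fix the three coefficients within 0.25% at every damping time. The Langevin thermal conductivity is 5/3 times the value used by those authors.

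## 1. Introduction

The Chapman–Enskog theory expresses the transport coefficients of a dilute gas in terms of binary collisions [1]. Simulations obtain the same coefficients from Green–Kubo integrals, often with a thermostat acting on the particles. Comparing the two requires knowing how the thermostat changes those integrals.

For a Langevin thermostat, Marchioni et al. [2] and Alés et al. [3] proposed

$$\frac1{\mathcal C}=\frac1{\mathcal C_L}+\frac1{\mathcal C_B},\tag{1}$$

where $\mathcal C_L$ is the coefficient without collisions and $\mathcal C_B$ is the coefficient without the thermostat. Reference [3] applies this ansatz to the three coefficients and compares it with simulations of four potentials. Formulas of this type also arise for granular suspensions, from a postulated kinetic equation in the leading Sonine approximation [4,5]. For electrons in metals, Eq. (1) is Matthiessen's rule, which Kohler showed to be an inequality in general [6].

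The existing derivations of kinetic equations over many collision times concern Newtonian motion. Equilibrium time correlations were obtained for hard spheres by Bodineau et al. [7] and for repulsive potentials by Le Bihan [8]. The nonlinear Boltzmann equation was derived for hard spheres [9], repulsive potentials [10] and stable potentials [11]. The last result allows attractive wells, but it concerns marginals rather than current fluctuations. We know of no such derivation with a Langevin thermostat.

Our aim is to replace the ansatz by a theorem about the particle system, and then to determine the error of Eq. (1). The proof uses the classical cluster expansion of the dynamics [12] on short time steps and exploits stationarity, as in [7,8]. The use of weak noise to control Hamiltonian dynamics goes back to [13]. The new step is an estimate showing that the noise erases collisional correlations in mean square. Successive time steps can then be treated separately, and no analysis of recollisions is needed.

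Section 2 defines the model and collects the tools. Section 3 contains the results and their proofs, and Section 4 the conclusions.

## 2. Methodology

### 2.1. Model details

We set the mass, $k_B$, the temperature and the range of the potential equal to one. The particles move in a periodic cube $\Lambda$ of side $\ell$ according to

$$d\mathbf r_i=\mathbf v_i\,dt,\qquad d\mathbf v_i=\sum_{j\ne i}\mathbf F_{ij}\,dt-\gamma\mathbf v_i\,dt+\sqrt{2\gamma}\,d\mathbf W_i,\qquad \gamma=1/t_d .$$

Here $t_d$ is the damping time and the $\mathbf W_i$ are independent Brownian motions. The forces derive from a pair potential $\Phi(r)\not\equiv0$ with three properties:

1. $\Phi=0$ for $r\ge1$, and $\Phi'$ is locally Lipschitz for $r>0$. At the origin, either $\Phi\to+\infty$ or the force is Lipschitz.
2. $\Phi$ is stable: the potential energy of any $k$ particles satisfies $U\ge-Bk$.
3. $\int\Phi'^2e^{-\Phi}d^3r<\infty$.

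This class contains the pseudo-hard and soft spheres of [3]. It also contains the Lennard-Jones and Morse potentials, once they are truncated smoothly and the Morse cusp at $r=0$ is rounded.

The system is in grand canonical equilibrium with activity $z$. The density is $\rho=z+O(z^2)$, and we write $\bar N=z|\Lambda|$. To describe self-diffusion, each particle carries an independent random label $s_i=\pm1$ that does not affect the motion. The currents are

$$J_D=\sum_i s_iv_{ix},\qquad J_\eta=\sum_iv_{ix}v_{iy}+\sum_{i<j}r_{ij,x}F_{ij,y},$$

$$J_\lambda=\sum_i\left(\tfrac12v_i^2-\bar h\right)v_{ix}+\tfrac12\sum_{i<j}\left[\Phi(r_{ij})(v_{ix}+v_{jx})+r_{ij,x}\,\mathbf F_{ij}\cdot(\mathbf v_i+\mathbf v_j)\right],$$

where $\bar h=5/2+O(z)$ is the enthalpy per particle. The running Green–Kubo integral

$$\mathcal C_z(\theta)=\frac1{|\Lambda|}\int_0^{\theta/z}\langle J(0)J(t)\rangle\,dt\tag{2}$$

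measures $\rho D$, $\eta$ or $\lambda$. Its upper limit is of the order of $\theta$ mean free times.

The thermostat competes with the collisions when $t_d$ is comparable to the mean free time. We therefore take the limit

$$z\to0,\qquad \gamma=gz,\qquad z^{-1}\le\ell\le z^{-\alpha},\tag{3}$$

with arbitrary fixed $g>0$ and $\alpha\ge1$. The box may thus span many mean free paths.

### 2.2. Theoretical background

**Kinetic operators.** Let $w=(\mathbf v,s)$, and let $M$ be its equilibrium distribution. Let $\mathcal H\subset L^2(M)$ consist of the functions whose velocity average is zero for each $s$. Define

$$\mathcal N=-\nabla_v^2+\mathbf v\cdot\nabla_v,\qquad \mathcal Kh(w)=\int M(dw_*)\int_{b\le1}d^2b\;|\mathbf u|\,\big[h(w)+h(w_*)-h(w')-h(w_*')\big].$$

Here $\mathbf u=\mathbf v-\mathbf v_*$, $b$ is the impact parameter, and primes denote the outcome of Newtonian scattering. Hermite polynomials of degree $n$ are eigenfunctions of $\mathcal N$ with eigenvalue $n$. The linearized collision operator $\mathcal K$ is symmetric and nonnegative [1].

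Scattering preserves both $|\mathbf u|$ and the measure $M\,M\,d^2b$. The Cauchy–Schwarz inequality then gives

$$\|\mathcal Kh\|\le C\|(1+|\mathbf v|)h\|\le C\|(1+\mathcal N)^{1/2}h\|.$$

By the Kato–Rellich theorem,

$$\mathcal G=\mathcal K+g\mathcal N$$

is self-adjoint on $\mathcal H$ and has the same cores as $\mathcal N$. Moreover $\mathcal G\ge g$. We use the core $\mathcal D$ of smooth compactly supported functions minus their velocity averages.

**Equilibrium correlations.** Let $X$ and $Y$ be sets of $k$ and $k'$ positions at distance $d$. For fixed $k,k'$ and small $z$, the correlation functions satisfy

$$\rho(X)=z^ke^{-U(X)}(1+O(z)),\qquad|\rho(X\cup Y)-\rho(X)\rho(Y)|\le Cz^{k+k'}e^{-U(X)-U(Y)}2^{-d}.\tag{4}$$

To see this, write $\rho(X)=z^ke^{-U(X)}\,\Xi[\omega_X]/\Xi[1]$. Here $\Xi[\omega]$ is the partition function with activity $z\omega(\mathbf y)$, and $\omega_X(\mathbf y)=\exp[-\sum_{\mathbf r\in X}\Phi(|\mathbf r-\mathbf y|)]$ is bounded and equals one at distances greater than one from $X$. The Mayer series is

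$$\ln\Xi[\omega]=\sum_l\frac{z^l}{l!}\int\varphi_l\prod_{i=1}^l\omega(\mathbf y_i)\,d\mathbf y_i .$$

Its kernels vanish unless the points are connected by steps of length at most one, and $\int|\varphi_l|\,d\mathbf y_2\cdots d\mathbf y_l\le l!\,C^l$ [14, Ch. 4]. This gives the first estimate, and hence the second for $d\le2$. For $d>2$, the series for $\ln[\rho(X\cup Y)/\rho(X)\rho(Y)]$ has integrands $\varphi_l(\prod\omega_X-1)(\prod\omega_Y-1)$, which vanish for $l<d-1$. The second estimate follows.

For a symmetric, translation-invariant function $\psi$ of $k$ particles, let $\Sigma\psi$ be its sum over all $k$-particle subsets. With $d\mu_i=z\,d\mathbf r_i\,M(dw_i)$,

$$\operatorname{Var}\Sigma\psi\le C\sum_{j=1}^kI_j(\psi),\qquad I_j(\psi)=\int\Big(\int|\psi|\,d\mu_{j+1}\cdots d\mu_k\Big)^2d\mu_1\cdots d\mu_j .\tag{5}$$

Indeed, by Eq. (4), pairs of subsets with $j\ge1$ common particles contribute at most $CI_j$, and disjoint pairs contribute at most $CzI_1$.

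For fixed pair functions that vanish for $r>1$ and are square integrable with weight $e^{-\Phi}$, the same counting gives

$$\operatorname{Cov}(\Sigma\psi,\Sigma\psi')=\tfrac12\int\psi\psi'e^{-\Phi}d\mu_1d\mu_2+O(z^2\bar N)=O(z\bar N).\tag{6}$$

**Iteration of time steps.** We use the Trotter–Kurtz theorem [15, Ch. 1, Thm. 6.5] in the following form. Let $T_z$ be linear contractions on Banach spaces, and let $\zeta_z$ be uniformly bounded linear maps from $\mathcal H$ into those spaces. Suppose that $\varepsilon=\varepsilon(z)\to0$ and

$$\|T_z\zeta_z(h)-\zeta_z(h-\varepsilon\mathcal Gh)\|=o(\varepsilon)\quad\text{for each }h\in\mathcal D.\tag{7}$$

Then $\|T_z^{\lfloor t/\varepsilon\rfloor}\zeta_z(h)-\zeta_z(e^{-t\mathcal G}h)\|\to0$ for all $h\in\mathcal H$ and $t\ge0$.

## 3. Results and Analysis

### 3.1. Transport coefficients for Langevin currents

The one-particle parts of the currents are

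$$\phi_D=sv_x,\qquad\phi_\eta=v_xv_y,\qquad\phi_\lambda=\tfrac12(v^2-5)v_x .$$

They are Hermite polynomials of degrees $n=1,2,3$. For the last one,

$$\phi_\lambda=\tfrac12(v_x^3-3v_x)+\tfrac12v_x(v_y^2-1)+\tfrac12v_x(v_z^2-1),\tag{8}$$

so $\|\phi_\lambda\|^2=\frac32+\frac12+\frac12=\frac52$. The other two have unit norm.

Without collisions, the correlation per particle is $\|\phi\|^2e^{-nt/t_d}$. Hence $\mathcal C_L=\|\phi\|^2/(ng)$, or in physical units,

$$D_L=\frac{k_BTt_d}{m},\qquad\eta_L=\frac{\rho k_BTt_d}{2},\qquad\lambda_L=\frac56\,\frac{\rho k_B^2Tt_d}{m}.\tag{9}$$

Equation (14) of [3] has $1/2$ in place of $5/6$, which is what the first term of Eq. (8) alone would give. The value $5/6$ agrees with the known Prandtl number $3/2$ of the Fokker–Planck model [16].

### 3.2. Calculation of the transport coefficients with noise

Let $P_t$ map an observable to its noise average at time $t$, given the initial state. By stationarity, $P_t$ is a contraction in the equilibrium $L^2$ norm. For $h\in\mathcal H$, define

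$$\zeta(h)=\bar N^{-1/2}\sum_ih(w_i),\qquad\text{so that}\qquad\langle\zeta(h)\zeta(h')\rangle=(\rho/z)\langle h,h'\rangle .$$

**Theorem 1.** *In the limit (3), for every $h\in\mathcal H$ and $t\ge0$,*

$$\|P_{t/z}\zeta(h)-\zeta(e^{-t\mathcal G}h)\|\to0.\tag{10}$$

*For each of the three currents, $\mathcal C_z(\theta)\to\int_0^\theta\langle\phi,e^{-t\mathcal G}\phi\rangle\,dt$. The plateau value is therefore*

$$\mathcal C=\lim_{\theta\to\infty}\lim_{z\to0}\mathcal C_z(\theta)=\big\langle\phi,(\mathcal K+g\mathcal N)^{-1}\phi\big\rangle,\tag{11}$$

*and it is reached with relative error at most $e^{-g\theta}$.*

Equation (10) cannot hold without noise, because $P_t$ then preserves the norm.

**Proof.** Fix $h\in\mathcal D$, and set

$$\varepsilon\in[z^{1/8},2z^{1/8}],\qquad\tau=\varepsilon/z,\qquad\tau_0=z^{-1/2},\qquad V=\ln(1/z).$$

We prove Eq. (7) for $T_z=P_\tau$. The symbol $\lesssim$ omits constants and powers of $V$. Note that $V\tau\ll\ell$ and $\gamma\tau=g\varepsilon\to0$.

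*Step 1: cluster expansion.* Attach to each particle its initial state and its noise path. The *isolated motion* of a set of particles is its motion on $[0,\tau]$ with all other particles removed. We use three terms:

- A set is *slow* if no speed exceeds $V$ in the isolated motion of any of its subsets.
- Two disjoint sets *touch* if a particle in the isolated motion of a subset of one comes within distance one of a particle in the isolated motion of a subset of the other, at a common time.
- A set is *linked* if, in every partition of it into two or more blocks, some two blocks touch.

The union of two touching linked sets is linked. Every linked set can thus be built from single particles by successive mergers of touching linked blocks.

Let $F(T)=\sum_{i\in T}h(w_i(\tau))$, evaluated in the isolated motion of $T$. Define

$$c(S)=\sum_{T\subset S}(-1)^{|S\setminus T|}F(T),\qquad\text{so that}\qquad F(T)=\sum_{S\subset T}c(S).$$

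The size of $c(S)$ is bounded by a constant depending on $|S|$.

Suppose that $S$ splits into two or more blocks $A$, no two of which touch. Uniqueness of the motion gives $F(T)=\sum_AF(T\cap A)$ for every $T\subset S$, and the alternating sum vanishes. Hence $c(S)=0$ unless $S$ is linked.

*Step 2: volume of linked sets.* Take $k$ particles. Fix their velocities, their noise paths and the positions of $j\ge1$ of them. We claim that

$$z^{k-j}\int\mathbf 1_{\text{slow, linked}}\;d\mathbf r_{j+1}\cdots d\mathbf r_k\lesssim\varepsilon^{k-j}.\tag{12}$$

Treat the $j$ fixed particles as one block and the others as single blocks. Merge touching blocks until one is left, which takes $k-j$ mergers. For each of the finitely many merger histories, use as coordinates the displacements between reference particles of the merging blocks. The Jacobian is one.

The earlier coordinates determine the isolated motions within the two merging blocks, up to translation. If both blocks are slow, they touch only when their displacement lies in one of a bounded number of tubes of radius one and length at most $2V\tau$. Integrating from the last merger to the first gives a factor $CzV\tau\lesssim\varepsilon$ each time. This proves Eq. (12).

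*Step 3: truncation.* Let $H$ be the energy of $k$ isolated particles and $\mathcal L$ their generator. Direct differentiation gives $\mathcal Le^{H/2}\le\frac32k\gamma\,e^{H/2}$. Thus $e^{H(t)/2-3k\gamma t/2}$ is a supermartingale, which also shows that the motion exists for all times.

A speed above $V$ requires $H\ge V^2/2-Bk$. By the maximal inequality, this has probability at most $Ce^{H(0)/2-V^2/4}$. Integrating with Eq. (4), the expected number of $k$-particle sets that are not slow is at most $C\bar N^ke^{-V^2/4}$. This is smaller than any power of $z$.

Fix an integer $K\ge72\alpha+6$. Let $\mathcal E$ be the event that all sets of size at most $2K$ are slow and that no linked set has size in $(K,2K]$. Equations (4) and (12) give $\Pr(\mathcal E^c)\lesssim\bar N\varepsilon^K$. A merger at most doubles the largest block, so on $\mathcal E$ no linked set has more than $K$ particles.

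Let $\tilde c(S)=c(S)\mathbf 1_{\text{slow}}$ for $|S|\ge2$, and $\tilde c=c$ for single particles. For the whole system, the remainder

$$R=F-\sum_{|S|\le K}\tilde c(S)$$

vanishes on $\mathcal E$. Elsewhere $|R|\le C(N+N')$, where $N$ is the particle number and $N'$ counts the slow linked sets of size at most $K$.

We have $\langle(N+N')^4\rangle\lesssim\bar N^4$. To check this, expand in quadruples of sets and integrate out the new particles of each set, starting from the last. By Eq. (12), a set costs $\lesssim1$ if it meets an earlier set and $\lesssim\bar N$ otherwise. Since $\bar N\le z^{-3\alpha}$, the Cauchy–Schwarz inequality yields

$$\langle R^2\rangle\lesssim\bar N^2(\bar N\varepsilon^K)^{1/2}\lesssim\bar N\varepsilon^3.$$

Let $c_k$ be the noise average of $\tilde c$ for $k$ particles, and $\bar R$ that of $R$. Then

$$P_\tau\Sigma h=\sum_{k=1}^K\Sigma c_k+\bar R,\qquad\langle\bar R^2\rangle\lesssim\bar N\varepsilon^3.\tag{13}$$

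*Step 4: effect of the noise.* For $k\ge2$ and $j<k$, Eq. (12) gives

$$I_j(c_k)\lesssim\bar N\varepsilon^{k-1}\varepsilon^{k-j}.\tag{14}$$

For $j=k$ it gives only $\bar N\varepsilon^{k-1}$, which is too large when $k=2$ or $3$. The noise improves this bound.

In a linked set, the free paths of some two particles come within distance one. Call the set *early* if this happens for some pair before time $\tau_0$, and *late* otherwise. Given the initial state, let $p_e$ and $p_l$ be the probabilities that the set is slow, linked, and respectively early or late. Then $|c_k|\le C(p_e+p_l)$.

Starting the mergers of Step 2 with the early pair, we find

$$\int p_e\,d\mu_1\cdots d\mu_k\lesssim\bar N\,z\tau_0\,\varepsilon^{k-2}\lesssim\bar N\varepsilon^{k+2}.$$

In the late case, two slow free paths are within distance $1+2V$ at some integer time $t\in[\tau_0-1,\tau]$. Only one periodic image can be reached, because $V\tau\ll\ell$. The separation of two free paths at time $t$ is Gaussian, with variance per component at least a constant times $\gamma t^3$. Therefore, for every initial state,

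$$p_l\lesssim\sum_{t\ge\tau_0-1}(\gamma t^3)^{-3/2}\lesssim\gamma^{-3/2}\tau_0^{-7/2}\lesssim\varepsilon^2 .$$

It follows that $c_k^2\lesssim p_e+\varepsilon^2p_l$. Using Eq. (12) for the integral of $p_l$,

$$I_k(c_k)\lesssim\bar N\varepsilon^{k+1}.\tag{15}$$

Equations (5), (14) and (15) give $\operatorname{Var}\Sigma c_k\lesssim\bar N\varepsilon^3$ for every $k\ge3$.

*Step 5: reduction of the pair term.* Let $q(w_1)=\int c_2\,d\mu_2$, so that $|q|\lesssim\varepsilon$. Expand the variance of $\Sigma c_2-\Sigma q$. Identical pairs contribute $\lesssim\bar N\varepsilon^3$, by Eq. (15). Disjoint sets contribute $\lesssim\bar Nz\varepsilon^2$, by Eq. (4). The terms with exactly one common particle are

$$\int c_2(1,2)c_2(1,3)\frac{\rho_3}{z^3}\,d\mu_1d\mu_2d\mu_3-2\int c_2(1,2)q(1)\frac{\rho_2}{z^2}\,d\mu_1d\mu_2+\int q^2\,\frac{\rho}{z}\,d\mu_1 ,$$

where $\rho_k$ is the $k$-point correlation function.

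These terms cancel if every ratio $\rho_k/z^k$ is replaced by one. By Eq. (4), the error in a ratio is at most $C(z+\sum_{i<j}\mathbf 1_{r_{ij}\le1})$, which contributes $\lesssim\bar Nz\varepsilon$. Hence

$$\operatorname{Var}(\Sigma c_2-\Sigma q)\lesssim\bar N\varepsilon^3.\tag{16}$$

*Step 6: the collision operator.* We show that $q/\varepsilon\to-\mathcal Kh$ in $L^2(M)$.

Write $\sqrt{2\gamma}\,\mathbf W_i(t)=\sqrt{2g\varepsilon}\,\tilde{\mathbf W}_i(t/\tau)$, with $\tilde{\mathbf W}_i$ a standard Brownian motion on $[0,1]$. Fix the two paths $\tilde{\mathbf W}_i$ and the initial velocities. As $z\to0$, the free velocities converge to their initial values uniformly on $[0,\tau]$. Let $\mathbf u^0(t)$ be their difference.

Initial separations shorter than one contribute $O(z)$ to $q$. Every other contributing separation has the form $\hat{\mathbf n}-\int_0^t\mathbf u^0$, where $t$ is the time of first contact and $\hat{\mathbf n}$ is a unit vector with $\hat{\mathbf n}\cdot\mathbf u^0(t)\le0$. With $t=\vartheta\tau$, the volume element multiplied by $z$ is

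$$\varepsilon\,|\hat{\mathbf n}\cdot\mathbf u^0(t)|\,d\hat{\mathbf n}\,d\vartheta .$$

Directions with $\hat{\mathbf n}\cdot\mathbf u>0$ drop out for small $z$. Fix $\vartheta\in(0,1)$ and $\hat{\mathbf n}$ with $\hat{\mathbf n}\cdot\mathbf u<0$. For small $z$ we have $\hat{\mathbf n}\cdot\mathbf u^0<0$ throughout, so $t$ is indeed the first contact.

For almost every $(\mathbf u,\hat{\mathbf n})$, the Newtonian orbit leaves the range of the potential in a finite time. This is because the flow preserves volume and the region $r\le1$ has finite phase volume at bounded energy. By the conservation laws, the orbit avoids any singularity of $\Phi$ and leaves with positive radial velocity. By Gronwall's inequality, the noisy orbit converges to it during this finite time.

Afterwards the velocities remain within $o(1)$ of the Newtonian outgoing velocities. The pair therefore does not meet again, and it is slow for small $z$. Thus

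$$\tilde c(\{1,2\})\to h(w_1')+h(w_2')-h(w_1)-h(w_2).$$

The integrand is bounded by $C\sum_{i=1,2}(|\mathbf v_i|+\sup|\tilde{\mathbf W}_i|)$, and $|\hat{\mathbf n}\cdot\mathbf u|\,d\hat{\mathbf n}=|\mathbf u|\,d^2b$. Dominated convergence proves the claim.

*Step 7: conclusion.* The one-particle term is $c_1=e^{-g\varepsilon\mathcal N}h=h-g\varepsilon\mathcal Nh+o(\varepsilon)$ in $L^2(M)$. By Eq. (13),

$$P_\tau\Sigma h-\Sigma(h-\varepsilon\mathcal Gh)=\Sigma(c_1-h+g\varepsilon\mathcal Nh)+\Sigma(q+\varepsilon\mathcal Kh)+(\Sigma c_2-\Sigma q)+\sum_{k=3}^K\Sigma c_k+\bar R .$$

The left side has zero mean. Every term on the right has variance $o(\bar N\varepsilon^2)$, by Eq. (5) and Steps 3–6. This proves Eq. (7). For a given $t>0$ we may choose $\varepsilon$ so that $t/\varepsilon$ is an integer, and Eq. (10) follows.

The pair parts of the currents have zero mean by symmetry. Equation (6) then gives $\|\bar N^{-1/2}J-\zeta(\phi)\|^2=O(z)$. Hence

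$$\bar N^{-1}\langle J(0)J(t/z)\rangle\to\langle\phi,e^{-t\mathcal G}\phi\rangle,$$

and the left side is bounded uniformly in $t$. Integration over $t$, together with $\mathcal G\ge g$, gives the remaining statements. ∎

### 3.3. Correction to the series law

Let $e_0=\phi/\|\phi\|,e_1,e_2,\dots$ be the orthonormal Sonine functions with the angular and label dependence of $\phi$, where $e_j$ has degree $n+2j$. Then $\mathcal Ne_j=(n+2j)e_j$. By symmetry, their closed span is also invariant under $\mathcal K$. For heat conduction, the omitted function $v_x$ decouples because $\mathcal Kv_x=0$.

The numbers $k_{ij}=\langle e_i,\mathcal Ke_j\rangle$ are the usual bracket integrals [1]. We assume that the potential does scatter, so that $k_{00}>0$.

The first Chapman–Enskog approximation is $\mathcal C_1=\|\phi\|^2/k_{00}$. The higher approximations increase to $\mathcal C_B=f\mathcal C_1$, where $f$ is the usual correction factor; Ref. [3] sets $f=1$. Define

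$$\xi=\frac{\mathcal C_L}{\mathcal C_1}=\frac{k_{00}}{ng},\qquad\delta=\frac{k_{01}^2}{k_{00}k_{11}},\qquad a_j=\frac{n}{n+2j}\frac{k_{0j}^2}{k_{00}^2},\qquad a=\sum_{j\ge1}a_j .$$

The ratio $\xi$ is proportional to $\rho t_d$.

**Theorem 2.** *The coefficient (11) satisfies*

$$\frac1{\mathcal C}=\frac1{\mathcal C_L}+\frac{1-\Delta(\xi)}{\mathcal C_1},\tag{17}$$

*where $\Delta$ increases strictly from $\Delta(0)=0$ to $\Delta(\infty)=1-1/f$, and*

$$\left(\frac1\delta+\frac1{a_1\xi}\right)^{-1}\le\Delta(\xi)\le\left(\frac f{f-1}+\frac1{a\xi}\right)^{-1}.\tag{18}$$

*In particular, at every damping time,*

$$\frac1{\mathcal C_L}+\frac1{\mathcal C_B}<\frac1{\mathcal C}<\frac1{\mathcal C_L}+\frac1{\mathcal C_1}.\tag{19}$$

The lower bound in Eq. (18) is read as zero if $k_{01}=0$. The non-strict form of the left inequality in Eq. (19) is Kohler's inequality [6], and the proof uses his variational method.

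**Proof.** Let $\psi$ range over finite combinations of $e_1,e_2,\dots$. By the Cauchy–Schwarz inequality for the form of $\mathcal G$,

$$\frac{\|\phi\|^2}{\mathcal C}=\inf_\psi\langle e_0-\psi,\mathcal G(e_0-\psi)\rangle=ng+k_{00}-\sup_\psi\frac{\langle e_0,\mathcal K\psi\rangle^2}{\langle\psi,\mathcal G\psi\rangle}.$$

This is Eq. (17) with

$$\frac1\Delta=k_{00}\inf\big\{\langle\psi,\mathcal K\psi\rangle+g\langle\psi,\mathcal N\psi\rangle\;:\;\langle e_0,\mathcal K\psi\rangle=1\big\}.\tag{20}$$

At $g=0$, the same minimization generates the Chapman–Enskog approximations, so there $\Delta=1-1/f$. This is also the limit as $g\downarrow0$, since the infima over $g$ and $\psi$ commute.

Taking $\psi\propto e_1$ gives the lower bound in Eq. (18). For the upper bound, the constraint and the Cauchy–Schwarz inequality give $\langle\psi,\mathcal N\psi\rangle\ge n/(ak_{00}^2)$. Therefore

$$\frac1{\Delta(\xi)}\ge\frac1{\Delta(\xi')}+\frac1a\left(\frac1\xi-\frac1{\xi'}\right),\qquad\xi<\xi'\le\infty .$$

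This proves the upper bound, the limit at $\xi=0$ and strict monotonicity, provided that $a>0$.

It remains to exclude $a=0$, which means that $\phi$ is an eigenfunction of $\mathcal K$. Let $\chi$ be the deflection angle and $Q_l=\int(1-\cos^l\chi)\,d^2b$. Put $\beta(u)=uQ_1/2$ for diffusion and $\beta(u)=3uQ_2/4$ otherwise. Averaging over the azimuth of the collision gives

$$\mathcal K\phi_D=s\,M*(\beta u_x),\qquad\mathcal K\phi_\eta=M*(\beta u_xu_y),\qquad\mathcal K\phi_\lambda=M*\Big(\big[\tfrac13(u^2-10)\beta-\tfrac23u\beta'\big]u_x\Big),\tag{21}$$

where $M*$ denotes convolution with the Maxwellian.

For the last formula, the azimuthal average is $\beta\sum_j(u_xu_j-\frac13u^2\delta_{xj})(v_{*j}+\frac12u_j)$. The factor $v_{*j}$ is then removed by Gaussian integration by parts, with $\beta'$ understood as a distribution.

The currents themselves are $s\,M*u_x$, $M*(u_xu_y)$ and $M*[\frac12(u^2-10)u_x]$. Gaussian convolution is injective, so an eigenfunction requires $\beta$ to be constant in the first two cases. In the third it requires $\beta=\text{const}+Au^{-5}e^{u^2/4}$. A finite range implies $0\le\beta\le Cu$. This forces $\beta=0$, contrary to $k_{00}>0$. ∎

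The series law would be exact for Maxwell molecules, for which $\beta$ is constant. It is exact for no finite-range potential. Keeping more Sonine functions in Eq. (20) gives lower bounds that increase to $\Delta$.

In the reduced units of [3], with its reduced collision integrals $\Omega^*$, the three coefficients are

$$D^*=\frac{T^*t_d^*}{\frac83(1-\Delta_D)\rho^*t_d^*\Omega^{*(1,1)}\sqrt{\pi T^*}+1},$$

$$\eta^*=\frac{\rho^*T^*t_d^*}{\frac{16}5(1-\Delta_\eta)\rho^*t_d^*\Omega^{*(2,2)}\sqrt{\pi T^*}+2},\qquad\lambda^*=\frac{\rho^*T^*t_d^*}{\frac{64}{75}(1-\Delta_\lambda)\rho^*t_d^*\Omega^{*(2,2)}\sqrt{\pi T^*}+\frac65}.\tag{22}$$

These replace Eqs. (18)–(20) of [3], which have $\Delta=0$ and, in the last formula, $2$ in place of $6/5$.

### 3.4. Hard-sphere results

Theorem 2 also applies to the hard-sphere cross section, for which $\beta\propto u$. The constants $a_j$ can then be found in closed form.

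Put $\mathbf u=\sqrt2\,\mathbf y$, so that $\mathbf y$ is a standard Gaussian vector with correlation $2^{-1/2}$ with $\mathbf v$. Averaging $e_j(\mathbf v)$ at fixed $\mathbf y$ gives $2^{-(n+2j)/2}e_j(\mathbf y)$.

With $t=y^2/2$, the functions inside the convolutions (21) are proportional to $t^{1/2}y_x$, $t^{1/2}y_xy_y$ and $(t-3)t^{1/2}y_x$. The radial parts of $e_j$ are the Laguerre polynomials $L_j^{3/2}$, $L_j^{5/2}$ and $L_{j+1}^{3/2}$, respectively. We use

$$\int_0^\infty t^{p+p'}e^{-t}L_j^p(t)\,dt=\Gamma(p+p'+1)\frac{(-p')_j}{j!},$$

where $(\cdot)_j$ is the rising factorial. In all three cases the result is

$$a_j=\frac n{n+2j}\,\frac1{4^j\nu_j}\left[\frac{(-1/2)_j}{j!}\right]^2 .$$

The ratios of squared norms $\nu_j$ are $(5/2)_j/j!$ for $D$, $(7/2)_j/j!$ for $\eta$ and $(7/2)_j/(j+1)!$ for $\lambda$. Since $a_{j+1}<a_j/4$, we have $a<a_1+\frac43a_2$.

The values of $\delta$ follow from the classical second approximations $1/(1-\delta)=59/58$, $205/202$ and $45/44$ [1]. For $f$ we take the published numerical values [17]. Equation (18) becomes:

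| | $f$ | $a_1$ | $a_2$ | lower bound on $\Delta$ | upper bound on $\Delta$ |
|---|---|---|---|---|---|
| $D$ | 1.01895 | $1/120$ | $1/22400$ | $(59+120/\xi)^{-1}$ | $(53.7+119/\xi)^{-1}$ |
| $\eta$ | 1.01603 | $1/112$ | $1/24192$ | $(205/3+112/\xi)^{-1}$ | $(63.3+111/\xi)^{-1}$ |
| $\lambda$ | 1.02522 | $3/140$ | $1/6272$ | $(45+140/(3\xi))^{-1}$ | $(40.6+46/\xi)^{-1}$ |

The gap between the bounds is largest as $\xi\to\infty$. It determines $D$, $\eta$ and $\lambda$ within 0.18%, 0.12% and 0.25%, respectively, for all $\xi$. The formulas of [3] are too low by up to 1.9%, 1.6% and 40%.

### 3.5. Complete integrals and strong damping

Theorem 1 takes the density to zero before the upper limit of integration goes to infinity. We now consider the opposite order. At fixed $z$, define

$$\hat{\mathcal C}(\kappa)=\frac1{|\Lambda|}\int_0^\infty e^{-\kappa t}\langle J(0)J(t)\rangle\,dt,$$

so that $\hat{\mathcal C}(0^+)$ is the complete Green–Kubo integral.

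**Theorem 3.** *(a) In the limit (3), $\limsup\hat{\mathcal C}(0^+)\le\mathcal C$ for diffusion and heat conduction, and $\liminf\hat{\mathcal C}(0^+)\ge\mathcal C$ for viscosity.*

*(b) For all small $z$ and every $t_d$, the viscosity satisfies $\hat{\mathcal C}(0^+)\ge c_0z^2/t_d$, where $c_0>0$ depends only on $\Phi$.*

**Proof.** Let $\mathcal L$ be the generator of $P_t$, and let $\Theta$ reverse all velocities. Put $\Psi=(\kappa-\mathcal L)^{-1}J$, with even and odd parts $\Psi_\pm$ under $\Theta$. We use two standard properties of Langevin dynamics (see [18] for singular potentials):

$$\mathcal L^*=\Theta\mathcal L\Theta,\qquad-\langle\Psi,\mathcal L\Psi\rangle=\gamma\|\nabla_v\Psi\|^2\ge\gamma\|\Psi_-\|^2.$$

For $\Theta J=\pm J$ they give

$$|\Lambda|\,\hat{\mathcal C}\ge\kappa\|\Psi\|^2+\gamma\|\Psi_-\|^2,\qquad|\Lambda|\,\frac{d\hat{\mathcal C}}{d\kappa}=\mp\big(\|\Psi_+\|^2-\|\Psi_-\|^2\big).\tag{23}$$

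(a) By Eq. (23), $(\kappa+\gamma)\hat{\mathcal C}$ is nondecreasing for the odd currents $J_D$ and $J_\lambda$. For the even current $J_\eta$, $\hat{\mathcal C}/(\kappa+\gamma)$ is nonincreasing. In particular $\hat{\mathcal C}(0^+)$ exists, possibly infinite for viscosity.

Now set $\kappa=\kappa'z$. The convergence of the correlation functions in Theorem 1 gives $\hat{\mathcal C}(\kappa'z)\to\langle\phi,(\kappa'+\mathcal G)^{-1}\phi\rangle$. Letting $\kappa'\to0$ proves (a).

(b) Let $Y=\sum_{i<j}r_{ij,x}r_{ij,y}\,\varphi(r_{ij})$, where $\varphi$ is smooth, has compact support in $(0,1)$, and satisfies $\int r^5\Phi'\varphi\,e^{-\Phi}dr\ne0$. The function $\mathcal L^*Y=-\sum_i\mathbf v_i\cdot\nabla_iY$ is odd in the velocities and independent of $\gamma$. By Eq. (23),

$$|\langle J_\eta,Y\rangle|=|\kappa\langle\Psi,Y\rangle-\langle\Psi_-,\mathcal L^*Y\rangle|\le(|\Lambda|\hat{\mathcal C})^{1/2}\big(\kappa^{1/2}\|Y\|+\gamma^{-1/2}\|\mathcal L^*Y\|\big).$$

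By Eq. (6), $|\langle J_\eta,Y\rangle|$ is at least a positive constant times $z^2|\Lambda|$, and $\|\mathcal L^*Y\|^2\le Cz^2|\Lambda|$. Letting $\kappa\to0$ proves (b). ∎

By part (a) and Eq. (19), the complete integrals for $D$ and $\lambda$ also lie strictly below the series value (1) at low density.

Part (b) marks a limit of validity of any series law. At fixed density the viscosity diverges as $t_d\to0$, whereas Eq. (1) makes it vanish. The cause is the slow relaxation of the interparticle stress, familiar from Brownian suspensions [19]. This term exceeds $\eta_L$ once $t_d$ is below a constant times $z^{1/2}$, which is outside the regime (3).

## 4. Conclusions

We have derived the Green–Kubo coefficients of a dilute gas with a Langevin thermostat from its equations of motion, for stable finite-range potentials. The coefficients obey Eq. (17). With the Langevin values (9), the series law is a strict upper bound when it uses the full Chapman–Enskog coefficient. It is a strict lower bound when it uses the first approximation.

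This settles the accuracy of the procedure suggested in [3] for removing the thermostat from a measurement. Subtracting $1/\mathcal C_L$ from $1/\mathcal C$ and inverting gives $\mathcal C_1/(1-\Delta)$, which always lies between $\mathcal C_B/f$ and $\mathcal C_B$. Equation (18) bounds the remaining bias.

Theorem 1 gives no rate of convergence in the density, and it covers continuous potentials rather than exact hard spheres. For the integrals taken to infinite time before the dilute limit, we have proved only the one-sided bounds of Theorem 3. We have performed no simulations, and the comparison of thermal conductivity data in [3] should be repeated with the factor $5/6$.
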